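\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of the Canon of Probabilistic Rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cerreia-Vioglio, Lindberg, Maccheroni, Marinacci, and Rustichini showed that
Luce's Choice Axiom characterizes rational choice followed by logit
tie-breaking, on any set of alternatives and with zero probabilities allowed.
This note gives a short, self-contained proof of their theorem.

The logit weights are read off a single identity between odds. The proof needs
no revealed preference relation, no rationalization theorem, and no partition
into indifference classes.
\end{abstract}

\section{Introduction}

In 1959, Duncan Luce derived what is now called the logit model from his Choice
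Axiom, which he later described as a ``canon of probabilistic
rationality.''\footnote{Luce (1977, p.~229).} When all choice probabilities are
positive, the derivation takes a few lines: one fixes a benchmark alternative
and weights every alternative by its odds against the benchmark.\footnote{See
McFadden (1973) for this form of the argument.}

Cerreia-Vioglio, Lindberg, Maccheroni, Marinacci, and Rustichini (2021),
henceforth CLMMR, determined what the axiom means without positivity. The
support of choice obeys the Weak Axiom of Revealed Preference, and the logit
formula holds on that support. The difficulty is that odds may now be $0$ or
$\infty$, so one benchmark no longer serves all alternatives. CLMMR therefore
rationalize the support by a weak order, pick a benchmark in each indifference
class, and reduce every choice problem to a problem within one class.

This note shows that the preparation can be skipped. Record the odds of a choice
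set against \emph{every} alternative, zeros and infinities included, and call
this list the \emph{row} of the set. Then:

\begin{enumerate}
\item if $a$ is chosen from $A$ with probability $p(a,A)>0$, the row of $\{a\}$
is $p(a,A)$ times the row of $A$;

\item hence $p(a,A)$ is the ratio of the first finite non-zero entries of the
two rows.
\end{enumerate}

The first point follows from two applications of the Choice Axiom. The second
is the logit formula.

\section{Preliminaries}

\subsection{Random choice rules}

The setting is that of CLMMR. The set $X$ of alternatives is non-empty and of
any cardinality. Its non-empty finite subsets, the \emph{choice sets}, form the
family $\mathcal{A}$. A \emph{choice correspondence} $\Gamma$ assigns to each
$A\in\mathcal{A}$ a non-empty subset $\Gamma(A)$ of $A$. Following Arrow (1959),
one calls $\Gamma$ \emph{rational} if, for all choice sets $B\subseteq A$,
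\begin{equation}
\Gamma(A)\cap B\neq\varnothing\ \Longrightarrow\ \Gamma(B)=\Gamma(A)\cap B.
\tag{WARP}\label{eq:warp}
\end{equation}

A \emph{random choice rule} $p$ assigns to each $A\in\mathcal{A}$ a probability
distribution $p_A$ concentrated on $A$. The probability of $a\in A$ is written
$p(a,A)$, and that of $B\subseteq A$ is written $p(B,A)$. The supports
$\supp p_A=\{a\in A:p(a,A)>0\}$ define a choice correspondence.

\subsection{Luce's axiom and odds}

The only behavioral assumption is the following.\bigskip

\noindent\textbf{Choice Axiom} \emph{If $B\subseteq A$ are choice sets and
$a\in B$, then}
\[
p(a,A)=p(a,B)\,p(B,A).
\]

For any random choice rule, define the \emph{odds} of $A\in\mathcal{A}$ against
$z\in X$ by
\begin{equation}
r(A,z)=\frac{p(A,A\cup\{z\})}{p(z,A\cup\{z\})}\in[0,\infty].
\label{eq:odds}
\end{equation}
Here $z$ may belong to $A$. The numerator and the denominator add up to at least
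$1$, so the ratio is never $0/0$. As usual, $t/0=\infty$ and
$t\cdot\infty=\infty$ for real $t>0$. The function $r(A,\cdot)$ is the
\emph{row} of $A$.

\section{Main result}

The statement to be proved is Theorem 2 of CLMMR.\footnote{Their results are
numbered as in arXiv:2007.11386.}

\begin{theorem}[CLMMR]\label{thm:main}
For every random choice rule $p$, these two statements are equivalent:

\begin{enumerate}
\item[(i)] the Choice Axiom holds;

\item[(ii)] for some rational choice correspondence $\Gamma$ and some
$\alpha:X\to\mathbb{R}$,
\begin{equation}
p(a,A)=
\begin{cases}
\dfrac{e^{\alpha(a)}}{\sum_{b\in\Gamma(A)}e^{\alpha(b)}}
  & \text{if }a\in\Gamma(A),\\[3ex]
0 & \text{otherwise,}
\end{cases}
\tag{CA}\label{eq:ca}
\end{equation}
whenever $a\in A\in\mathcal{A}$.
\end{enumerate}

Moreover, any $\Gamma$ as in (ii) satisfies $\Gamma(A)=\supp p_A$ for all
$A\in\mathcal{A}$, and so is unique.
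\end{theorem}

The complete proof is in the appendix. Its core is the identity
\begin{equation}
r(\{a\},z)=p(a,A)\,r(A,z)
\qquad\text{for all }a\in\supp p_A\text{ and all }z\in X.
\tag{ROW}\label{eq:row}
\end{equation}
Well-order $X$ arbitrarily, and let $v(A)$ be the first entry in the row of $A$
that is neither $0$ nor $\infty$. Then (\ref{eq:row}) gives
$p(a,A)=v(\{a\})/v(A)$ on the support of $p_A$. One definition thus supplies
both the numerator and the denominator of (\ref{eq:ca}).

For an illustration, consider an agent who ranks $x_1$ first and $x_4$ last, and
who breaks the tie between $x_2$ and $x_3$ by choosing $x_3$ twice as often as
$x_2$. With $A=\{x_2,x_3,x_4\}$, the relevant rows are
\[
\begin{array}{c|cccc}
 & x_1 & x_2 & x_3 & x_4\\ \hline
\{x_2\} & 0 & \mathbf{1} & 1/2 & \infty\\
\{x_3\} & 0 & \mathbf{2} & 1 & \infty\\
A & 0 & \mathbf{3} & 3/2 & \infty
\end{array}
\]
The values of $v$, in bold, return $p(x_2,A)=1/3$ and $p(x_3,A)=2/3$.

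CLMMR also express their result in terms of conditioning, in parts (i) and (ii)
of their Proposition 4. That version needs no weights, and is included for
completeness.

\begin{proposition}[CLMMR]\label{prop:cond}
The Choice Axiom holds for $p$ exactly when $A\mapsto\supp p_A$ is rational and
$p(a,B)=p(a,A)/p(B,A)$ for all choice sets $B\subseteq A$ and all $a\in B$ with
$p(a,A)>0$.
\end{proposition}

\section{Remarks}

\begin{enumerate}
\item The original proof that (i) implies (ii), in Lemmas 7 and 8 of CLMMR, has
five stages:
\begin{enumerate}
\item the support satisfies WARP;
\item by Arrow (1959), binary choice reveals a weak order, and the support
consists of its maximizers;
\item $X$ is partitioned into indifference classes, and weights are defined from
a benchmark in each class;
\item odds are shown to be the same in all sets of mutually indifferent
alternatives;
\item a choice set is shrunk to its support and then enlarged by the benchmark,
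so that (d) applies.
\end{enumerate}
The present proof keeps (a), which is part of the conclusion, but does not use
it to construct the weights. Stages (b)--(e) give way to the definition of $v$
and the identity (\ref{eq:row}).

\item The saving comes from the words ``all $z\in X$'' in (\ref{eq:row}). If one
works only with finite positive odds, one must know in advance that the
benchmark is tied with everything that can be chosen from $A$. This is what the
weak order is for. Since (\ref{eq:row}) holds however $z$ compares with $A$, it
shows at once that the alternatives in the support have the same usable
benchmarks and that their odds are in the right proportions.

\item The well-order has no behavioral meaning, and there is no induction along
it. It only selects a point from each of the sets $\{z:0<r(A,z)<\infty\}$. CLMMR
make the same appeal to the set-theoretic axiom of choice when they select their
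benchmarks. For countable $X$, any enumeration will do.

\item If every $p_A$ has full support, all entries of all rows are finite and
positive. The first element of $X$ is then the benchmark for every row, and the
argument becomes the classical proof of Luce's theorem.
\end{enumerate}

\section{Related literature}

The closest work is CLMMR, which merges a 2012 paper of Lindberg with a 2016
paper of the other four authors. The theorem is theirs, and the numbers
$v(\{x\})$ are their weights for a particular selection of benchmarks. The
routine parts of the proof below, namely WARP, the converse implication, and
Proposition \ref{prop:cond}, are direct checks of the kind they carry out. The
contribution of this note is to obtain the weights from the proportionality of
entire rows, an argument for which I know no earlier source.

Measuring a set by its odds against a reference set, inside their union, as in
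(\ref{eq:odds}), is an idea from R\'enyi's theory of conditional probability.
Cs\'asz\'ar (1955) and R\'enyi (1956) represent conditional probability spaces
by dimensionally ordered families of measures. These results are
measure-theoretic forerunners of Theorem \ref{thm:main}, with the ordered
dimensions in the role of the indifference classes. Comparing proportional
vectors by their first non-zero entries is, of course, a standard device of
linear algebra.

For finite $X$ there is another short argument, familiar from lexicographic
probability systems and written out, for instance, by Ertemel (2026, proof of
Theorem 1). One takes $p_X$ as the weights on its own support, deletes that
support from $X$, and repeats. This recursion does not prove Theorem
\ref{thm:main} in general: for infinite $X$ there is no $p_X$, and there may be
no best alternative from which to start.

Several papers reach formulas of the form (\ref{eq:ca}) from other axioms.
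Ahumada and \"Ulk\"u (2018) and Echenique and Saito (2019) allow an arbitrary
$\Gamma$ and impose a condition on products of odds along cycles. For rational
$\Gamma$, Do\u{g}an and Y{\i}ld{\i}z (2021) use supermodularity of odds, while
Horan (2021) combines the product rule with a transitivity condition.
Al\'os-Ferrer and Mihm (2025) and Rodrigues-Neto, Ryan, and Taylor (2025) treat
arbitrary families of choice sets. The present argument does not extend to that
setting, since it uses the availability of $A\cup\{z\}$ and $\{a,z\}$.

\appendix

\section{Proofs}

\noindent\textbf{Proof of Theorem \ref{thm:main}} \emph{(i) implies (ii).} Set
$\Gamma(A)=\supp p_A$. If $B\subseteq A$ meets $\Gamma(A)$, then $p(B,A)>0$. By
the Choice Axiom, $p(a,A)$ and $p(a,B)$ are then positive for the same $a\in B$.
This is (\ref{eq:warp}).

Let $A\in\mathcal{A}$, $a\in\Gamma(A)$, and $z\in X$. Put $D=\{a,z\}$ and
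$H=A\cup\{z\}$. The Choice Axiom, applied to $D\subseteq H$ and to
$A\subseteq H$, gives the following equalities in $\mathbb{R}^2$:
\[
p(D,H)\,\bigl(p(a,D),\,p(z,D)\bigr)
=\bigl(p(a,H),\,p(z,H)\bigr)
=\bigl(p(a,A)\,p(A,H),\,p(z,H)\bigr).
\]
The last vector is non-zero, because $p(a,A)>0$ and $p(A,H)+p(z,H)\geq1$. So
$p(D,H)>0$, and dividing first coordinates by second coordinates gives
$r(\{a\},z)=p(a,A)\,r(A,z)$. This is (\ref{eq:row}).

Well-order $X$. For each $A\in\mathcal{A}$, let $v(A)=r(A,z)$, where $z$ is the
first alternative with $0<r(A,z)<\infty$. Such alternatives exist, since
$r(A,z)=1/p(z,A)$ for $z\in\Gamma(A)$. If $a\in\Gamma(A)$, then by
(\ref{eq:row}) the rows of $\{a\}$ and $A$ are finite and positive at the same
alternatives. Evaluating (\ref{eq:row}) at the first of these yields
\[
v(\{a\})=p(a,A)\,v(A).
\]
Summing over $a\in\Gamma(A)$ gives $v(A)=\sum_{b\in\Gamma(A)}v(\{b\})$. Hence
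(\ref{eq:ca}) holds with $\alpha(x)=\log v(\{x\})$.\medskip

\emph{(ii) implies (i), and uniqueness.} Exponentials are positive, so
(\ref{eq:ca}) forces $\Gamma(A)=\supp p_A$. Let $B\subseteq A$ be choice sets.
If $B$ misses $\Gamma(A)$, both sides of the Choice Axiom are $0$. Otherwise
$\Gamma(B)=\Gamma(A)\cap B$, and (\ref{eq:ca}) gives
\[
p(a,A)=k\,p(a,B)\quad\text{for all }a\in B,
\qquad\text{where }
k=\frac{\sum_{b\in\Gamma(B)}e^{\alpha(b)}}{\sum_{b\in\Gamma(A)}e^{\alpha(b)}}.
\]
Summing over $a\in B$ shows that $k=p(B,A)$.\hfill$\blacksquare$\bigskip

\noindent\textbf{Proof of Proposition \ref{prop:cond}} Under the Choice Axiom,
the support is rational by the first paragraph above, and the formula follows on
dividing by $p(B,A)\geq p(a,A)>0$. Conversely, let $a\in B\subseteq A$. If
$p(a,A)>0$, the formula gives $p(a,A)=p(a,B)\,p(B,A)$. If $p(a,A)=0$, then either
$p(B,A)=0$, or (\ref{eq:warp}) applies and gives $p(a,B)=0$. In both cases the
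same equality holds.\hfill$\blacksquare$

\end{document}
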